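\documentclass[10pt]{amsart}

\usepackage{mathrsfs, amsmath, amsthm, amssymb}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\der}{der}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\title[Recognizing reductive groups from fusion rules]{Recognizing reductive groups from their fusion rules in arbitrary characteristic}
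\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 In characteristic zero, a connected reductive group $G$ is determined by its fusion rules. Kazhdan, Larsen and Varshavsky deduced that a family of irreducible representations of an abstract group $\Gamma$ which obeys all the fusion rules of $G$ comes from a homomorphism $\Gamma \rightarrow G$.

 We settle both questions in positive characteristic. The fusion rules determine $G$ with exactly one exception: in characteristic two they do not distinguish a direct factor $\SO_{2n+1}$ from a direct factor $\Sp_{2n}$. The theorem about homomorphisms holds without exception.

 We also show that finitely many representations suffice, and that their highest weights can be chosen independently of the characteristic. In this form the theorem applies to finite groups, and it gives a criterion for the existence of $G$-valued Galois representations modulo $\ell$.
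\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

 Tannaka duality \cite{SAAVEDRA, DELIGNE_MILNE} recovers an algebraic group $G$ from its tensor category of representations, and it describes homomorphisms into $G$ as tensor functors. To apply it one has to control morphisms between representations. Often one knows much less, namely the \emph{fusion rules}, that is, the composition factors of tensor products of irreducible representations. This happens whenever representations are specified by their characters, as is the case for Galois representations.

 For finite groups the fusion rules are not enough, as the two nonabelian groups of order eight show. McMullen \cite{MCMULLEN} and Handelman \cite{HANDELMAN} proved that they do determine a compact connected Lie group, and hence a connected reductive group in characteristic zero. Chin \cite{CHIN} obtained a related result in which a maximal torus and the character map are given as part of the data. Kazhdan, Larsen and Varshavsky \cite{KLV} found a short proof of the theorem of McMullen and Handelman. They used it to construct homomorphisms into $G$ from fusion rules alone, and to pass from a weak to a strong form of the Langlands correspondence.

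 All these results concern characteristic zero. The arguments of \cite{KLV} rely on the semisimplicity of tensor products and on Kumar's proof of the PRV conjecture \cite{KUMAR}. In characteristic $p$ tensor products are rarely semisimple, and the fusion rules depend on $p$ in a complicated way. As far as we know, the question whether the two theorems survive in positive characteristic has remained open. We answer it completely, by a method which needs almost no information about the irreducible characters.

\subsection{Fusion rules and the reconstruction theorem}

 Throughout, $K$ denotes an algebraically closed field of characteristic $p \geq 0$. Algebraic groups are smooth and affine, and representations are finite dimensional. Representations of algebraic groups are assumed to be rational.

\begin{dfn}
 Let $\Gamma$ be an abstract group or an algebraic group over $K$. We write $R(\Gamma)$ for the Grothendieck ring of its representations over $K$. The \emph{Grothendieck semiring} $R^{+}(\Gamma) \subseteq R(\Gamma)$ consists of the classes of actual representations. A unital homomorphism between Grothendieck semirings is called \emph{irreducible} if it sends classes of irreducible representations to classes of irreducible representations.
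\end{dfn}

 The additive monoid $R^{+}(\Gamma)$ is free on the irreducible classes. Thus every isomorphism of Grothendieck semirings is irreducible, and to know $R^{+}(\Gamma)$ is to know the fusion rules.

 The theorem of McMullen and Handelman is false in characteristic two. The irreducible representations of $\PGL_2$ are then precisely the Frobenius twists of those of $\SL_2$, so these two groups have the same fusion rules. The following definition accounts for this.

\begin{dfn}\label{dfn:sharp}
 Let $G$ be a connected reductive group over $K$. If $p \neq 2$ we set $G^{\sharp}=G$. If $p=2$, we let $G^{\sharp}$ be the group obtained from $G$ by replacing each direct factor $\SO_{2n+1}$, $n \geq 1$, by $\Sp_{2n}$ (see \S\ref{section:sharp}). For an arbitrary algebraic group $G$ with identity component $G^{\circ}$ and unipotent radical $U$ we set $G^{\sharp}=(G^{\circ}/U)^{\sharp}$.
\end{dfn}

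 If $G$ is connected reductive, there is an isogeny $G \rightarrow G^{\sharp}$ which identifies $R^{+}(G^{\sharp})$ with $R^{+}(G)$. Our first result shows that no other information about $G$ is lost.

\begin{thm}\label{thm:reconstruction}
 Let $G$ and $H$ be algebraic groups over algebraically closed fields $K$ and $K^{\prime}$, and let $\varphi \colon R^{+}(G) \rightarrow R^{+}(H)$ be an isomorphism of semirings.
\begin{enumerate}
 \item[i)] The root data of $G^{\sharp}$ and $H^{\sharp}$ are isomorphic. Unless these groups are tori, $K$ and $K^{\prime}$ have the same characteristic.
 \item[ii)] If $K=K^{\prime}$ and both $G$ and $H$ are connected reductive, then $\varphi$ is induced by an isomorphism $H^{\sharp} \rightarrow G^{\sharp}$, which is unique up to inner automorphisms.
\end{enumerate}
 In particular, two connected reductive groups $G$ and $H$ over $K$ have the same fusion rules if and only if $G^{\sharp} \cong H^{\sharp}$.
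\end{thm}

 We prove this in \S\S\ref{section:tori} and \ref{section:roots}. The isogeny $\SO_{2n+1} \rightarrow \Sp_{2n}$ is classical. The same groups $\SO_{2n+1}$ in characteristic two form the exceptional case in the work of Prasad and Yu on quasi-reductive group schemes \cite{PRASAD_YU}.

\subsection{A generalization of the theorem of Kazhdan, Larsen and Varshavsky}

 The isogeny $G \rightarrow G^{\sharp}$ is bijective on $K$-points. For this reason the exception disappears when we consider homomorphisms out of an abstract group. In \S\ref{section:recognition} we prove the following theorem, whose characteristic zero case is the main result of \cite{KLV}.

\begin{thm}\label{thm:recognition}
 Let $G$ be a connected reductive group over $K$, and let $\Gamma$ be an abstract group. Every irreducible homomorphism
\[
 \varphi \colon R^{+}(G) \rightarrow R^{+}(\Gamma)
\]
 is induced by a group homomorphism $\rho \colon \Gamma \rightarrow G(K)$. This homomorphism is unique up to conjugation, and the Zariski closure of its image contains the derived group $G^{\der}$.
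\end{thm}

 As observed in \cite[\S1]{KLV}, some irreducibility hypothesis is necessary. For each integer $m \geq 3$, evaluating characters at a positive real number $t$ with $t+t^{-1}=m$ gives a homomorphism from $R^{+}(\SL_2)$ to the semiring of the trivial group which does not preserve dimensions.

\subsection{The finite recognition theorem}

 If $G$ is not a torus, the hypothesis of Theorem~\ref{thm:recognition} never holds for a finite group $\Gamma$. This excludes the most interesting examples in positive characteristic. Our main theorem removes this restriction.

 Fix a based root datum, with character lattice $X$ and monoid of dominant weights $X^{+}$. Let $G$ be the corresponding split reductive group over $\ZZ$. For $\lambda \in X^{+}$ we write $L_K(\lambda)$, or simply $L(\lambda)$, for the irreducible representation of $G_K$ of highest weight $\lambda$. Let $c_{\lambda\mu}^{\nu}(K)$ be the multiplicity of $L(\nu)$ as a composition factor of $L(\lambda) \otimes L(\mu)$.

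\begin{dfn}
 Let $S \subseteq X^{+}$. An \emph{$S$-family} for a group $\Gamma$ over $K$ consists of irreducible representations $M(\lambda)$, $\lambda \in S$, of $\Gamma$ over $K$ such that the equation
\[
 [M(\lambda)] \cdot [M(\mu)] = \sum_{\nu} c_{\lambda\mu}^{\nu}(K) \, [M(\nu)]
\]
 holds in $R(\Gamma)$ whenever $S$ contains $\lambda$, $\mu$, and all $\nu$ with $c_{\lambda\mu}^{\nu}(K) \neq 0$.
\end{dfn}

 Note that no assumption is made about the dimensions of the $M(\lambda)$.

\begin{thm}\label{thm:finite}
 For each based root datum there is a finite set $S$ of generators of $X^{+}$ with the following property. Let $K$ be an algebraically closed field of any characteristic, let $\Gamma$ be any group, and let $M$ be an $S$-family for $\Gamma$ over $K$. Then there is a homomorphism $\rho \colon \Gamma \rightarrow G(K)$, unique up to conjugation, such that
\[
 M(\lambda) \cong \rho^{\ast} L_K(\lambda)
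\]
 for all $\lambda \in S$.
\end{thm}

 This strengthens the result of \cite{KLV} in characteristic zero as well. It is not vacuous for finite groups. If $q$ is large in terms of $S$, then the $L(\lambda)$ with $\lambda \in S$ remain irreducible on $G(\FF_q)$ by Steinberg's restriction theorem \cite{STEINBERG}, so they form an $S$-family.

 We prove Theorem~\ref{thm:finite} in \S\ref{section:finite}. The proof uses a compactness argument, and it does not give an explicit set $S$.

\subsection{An application to Galois representations}

 Let $F$ be a global field with absolute Galois group $\Gamma_F$, and let $\ell$ be a prime. Let $K$ be either $\overline{\FF}_{\ell}$ with the discrete topology or $\overline{\QQ}_{\ell}$ with the $\ell$-adic topology. By a \emph{Galois representation} we mean a continuous homomorphism on $\Gamma_F$ which is unramified at almost all (that is, all but finitely many) places.

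\begin{thm}\label{thm:galois}
 Let $G$ and $S$ be as in Theorem~\ref{thm:finite}, and suppose given a semisimple element $s_v \in G(K)$ for almost all places $v$ of $F$. Assume that for each $\lambda \in S$ there is an irreducible Galois representation $M(\lambda)$ over $K$ such that
\[
 \det\bigl(z-\Frob_v \mid M(\lambda)\bigr)=\det\bigl(z-s_v \mid L(\lambda)\bigr)
\]
 for almost all $v$. Then there is a Galois representation $\rho \colon \Gamma_F \rightarrow G(K)$, unique up to conjugation, such that the semisimple part of $\rho(\Frob_v)$ is conjugate to $s_v$ for almost all $v$.
\end{thm}

 The corresponding result in \cite[\S1]{KLV} treats $K=\overline{\QQ}_{\ell}$, and it requires $M(\lambda)$ to exist and to be irreducible for all dominant weights $\lambda$. A different way to construct $G$-valued representations is provided by the pseudocharacters of V.~Lafforgue \cite{LAFFORGUE}, which are available in all characteristics by \cite{BHKT}. That method needs no irreducibility, but its input consists of invariants of tuples of group elements, which are not part of the data $(s_v)$. Theorem~\ref{thm:galois} is proved in \S\ref{section:galois}.

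\section{Semiring homomorphisms and maximal tori}\label{section:tori}

\subsection{The proof strategy}

 The proof in \cite{KLV} starts by recovering the dominance order on highest weights. This requires showing that many irreducible representations do occur in a tensor product. We proceed differently. We first show that the semiring determines dimensions. An arithmetic argument then shows that a homomorphism which preserves dimensions is induced by a homomorphism of maximal tori. Once the torus and the characters are known, the roots can be read off from the weights which lie close to an extremal weight. The first two steps are the content of this section.

 For a lattice $X$ we write $e^{\lambda}$, $\lambda \in X$, for the standard basis of the group ring $\ZZ[X]$, and we call its elements \emph{monomials}. A homomorphism of lattices and the induced homomorphism of group rings are denoted by the same letter. If $X$ is the character lattice of a maximal torus of an algebraic group $G$, we write $\ch \colon R(G) \rightarrow \ZZ[X]$ for the character map and $\wt(V) \subseteq X$ for the set of weights of a representation $V$.

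\subsection{Recollections about reductive groups}

 Let $G$ be a connected reductive group over $K$, with a maximal torus $T$, character lattice $X$, Weyl group $W$, and a chosen system of positive roots. We write $\nu \leq \lambda$ if $\lambda-\nu$ is a sum of positive roots. Only finitely many dominant weights lie below a given one.

\begin{prop}\label{prop:standard}
 Let $\lambda$ be a dominant weight.
\begin{enumerate}
 \item[i)] The weight $\lambda$ occurs in $L(\lambda)$ with multiplicity one. All weights of $L(\lambda)$ are $\leq \lambda$, and they lie in the convex hull $\Conv(W\lambda)$. The character map is an isomorphism $R(G) \cong \ZZ[X]^W$.
 \item[ii)] Let $\alpha$ be a simple root, let $m=\langle \lambda,\alpha^{\vee} \rangle$, and let $j \geq 0$. Then $\lambda-j\alpha$ is a weight of $L(\lambda)$ if and only if $\binom{m}{j} \neq 0$ in $K$.
 \item[iii)] If $p>0$, then $\dim L(p\lambda)=\dim L(\lambda)$. If $p=0$, then $\dim L(\lambda)$ is given by Weyl's dimension formula.
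 \item[iv)] The split form of $G$ over $\ZZ$ has a representation $\Delta(\lambda)$ which is free of finite rank over $\ZZ$ and has Weyl's character. It carries a symmetric bilinear form for which distinct weight spaces are orthogonal. For every $K$, the quotient of $\Delta(\lambda) \otimes K$ by the radical of this form is $L_K(\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
 These facts can be found in \cite[Part~II]{JANTZEN}. For i) see Chapter~2 and \S5.8. For ii), \S2.11 reduces the claim to $\SL_2$, where $L(m)$ is the span of the $m$-th powers in $\Sym^m(K^2)$. For iii) see \S3.16 and Chapter~5. The module in iv) is the Weyl module with its contravariant form, see \S8.17.
\end{proof}

 Part i) implies that $[L(\lambda)] \cdot [L(\mu)]$ is the sum of $[L(\lambda+\mu)]$ and of classes $[L(\nu)]$ with $\nu<\lambda+\mu$.

 We will also use the isomorphism theorem \cite[Theorem~9.6.2]{SPRINGER}. It says that an isomorphism between the root data of two connected reductive groups over $K$ is induced by an isomorphism of groups, and that the latter is unique up to conjugation by an element of the maximal torus.

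\begin{lemma}\label{lemma:inner}
 An automorphism of $G$ which acts trivially on $R(G)$ is inner.
\end{lemma}

\begin{proof}
 After composing with an inner automorphism we can assume that it preserves $T$ and the positive roots. It then fixes every dominant weight, so it is the identity on $X$. The claim follows from the uniqueness part of the isomorphism theorem.
\end{proof}

 By Gordan's lemma the monoid $X^{+}$ is finitely generated. We fix a finite set $\Lambda$ of generators with $0 \in \Lambda$. It can be chosen independently of $K$.

\begin{lemma}\label{lemma:generators}
 Let $V_{\Lambda}=\bigoplus_{\lambda \in \Lambda} L(\lambda)$. The classes $[L(\lambda)]$, $\lambda \in \Lambda$, generate the ring $R(G)$. Every irreducible representation of $G$ is a composition factor of a tensor power of $V_{\Lambda}$, and the homomorphism $G(K) \rightarrow \GL(V_{\Lambda})$ is injective.
\end{lemma}

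\begin{proof}
 Write a dominant weight as $\lambda=\lambda_1+\dots+\lambda_n$ with $\lambda_i \in \Lambda$. The product of the $[L(\lambda_i)]$ is the sum of $[L(\lambda)]$ and of classes $[L(\nu)]$ with $\nu<\lambda$. This proves the second claim, and the first follows by induction. The kernel of $G(K) \rightarrow \GL(V_{\Lambda})$ therefore acts trivially on all irreducible representations. Thus it is a closed normal subgroup of $G(K)$ consisting of unipotent elements, and a connected reductive group has no such subgroup except the trivial one.
\end{proof}

\subsection{Dimensions and growth of tensor powers}

 The fact that dimensions are growth rates is well known; a stronger statement about direct summands is proved in \cite{COT}. We include the argument because we will need a uniform bound in \S\ref{section:finite}.

\begin{lemma}\label{lemma:growth}
 Let $V$ be a representation of an abstract or algebraic group, and let $1 \leq d \leq \dim V$. Then for all $n$ we have
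\[
 \frac{d^n}{(n+1)^{d^2}} \leq \len(V^{\otimes n}) \leq (\dim V)^n .
\]
\end{lemma}

\begin{proof}
 The upper bound is clear. For a partition $\mu$ of $n$, let $f^{\mu}$ be the number of standard tableaux of shape $\mu$, and let $s_{\mu}$ be the Schur polynomial. Recall that
\[
 (x_1+\dots+x_r)^n=\sum_{\mu} f^{\mu} s_{\mu}(x_1,\dots,x_r),
\]
 where $\mu$ runs over the partitions of $n$ with at most $r$ parts. For $r=\dim V$, each $s_{\mu}$ is the character of a nonzero representation of $\GL(V)$. Thus $\len(V^{\otimes n})$ is at least the sum of these $f^{\mu}$, hence at least the sum over the $\mu$ with at most $d$ parts.

 Now take $r=d$ and $x_i=1$. The number $s_{\mu}(1,\dots,1)$ counts semistandard tableaux with entries at most $d$. Such a tableau is determined by the number of entries equal to $j$ in row $i$ for $1 \leq i,j \leq d$, so there are at most $(n+1)^{d^2}$ of them. This gives the lower bound.
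\end{proof}

\begin{cor}\label{cor:dimension}
 An irreducible homomorphism between Grothendieck semirings preserves dimensions, even if the two ground fields are different.
\end{cor}

\begin{proof}
 It preserves lengths and products, and $\dim V=\lim \len(V^{\otimes n})^{1/n}$ by Lemma~\ref{lemma:growth}.
\end{proof}

\subsection{Exterior powers and Kronecker's theorem}

 In this subsection $G$ is an arbitrary algebraic group, and $X$ is the character lattice of a maximal torus. We fix a second lattice $X^{\prime}$ and a ring homomorphism
\[
 f \colon R(G) \rightarrow \ZZ[X^{\prime}]
\]
 such that, for every representation $V$, the element $f[V]$ is a sum of exactly $\dim V$ monomials (counted with multiplicity).

 The key step in our argument is that such an $f$ is automatically compatible with exterior powers. We use Kronecker's theorem: a nonzero algebraic integer all of whose conjugates have absolute value at most one is a root of unity. The lemma is closely related to the version of this theorem in several variables \cite{BOYD}, but positivity allows for a direct proof.

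\begin{lemma}\label{lemma:exterior}
 Let $V$ be a representation of dimension $d$, and write $f[V]=e^{\mu_1}+\dots+e^{\mu_d}$. Then the polynomial
\[
 P_V(z)=\sum_{i=0}^{d} (-1)^i f[{\textstyle\bigwedge^i} V] \, z^{d-i}
\]
 is equal to $\prod_{i=1}^{d} (z-e^{\mu_i})$.
\end{lemma}

\begin{proof}
 Let $r>d$ be a prime, and let $t$ be a homomorphism from $X^{\prime}$ to the group of complex $r$-th roots of unity. We extend it to a ring homomorphism $t \colon \ZZ[X^{\prime}] \rightarrow \ZZ[\zeta_r]$. Our assumption on $f$ implies that
\[
 \lvert t f[U] \rvert \leq \dim U \quad\mbox{and}\quad t f[U] \equiv \dim U \pmod{1-\zeta_r}
\]
 for all representations $U$. Let $z_1,\dots,z_d$ be the complex roots of $t(P_V)$. They are algebraic integers, and they are nonzero because $f[\bigwedge^d V]$ is a monomial.

 The identity
\[
 \Bigl(\sum_i (-1)^i [{\textstyle\bigwedge^i} V] \, y^i \Bigr) \cdot \Bigl(\sum_n [\Sym^n V] \, y^n \Bigr)=1
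\]
 holds for $\GL(V)$, as one sees by taking characters, so it holds in $R(G)[[y]]$. It follows that the $n$-th coefficient of the power series $\prod_i (1-z_i y)^{-1}$ is $t f[\Sym^n V]$. These coefficients grow at most polynomially in $n$. Thus the series converges for $\lvert y \rvert<1$, which shows that $\lvert z_i \rvert \leq 1$. The same argument applies to the Galois conjugates of $t$, so all conjugates of $z_i$ satisfy this bound. By Kronecker's theorem the $z_i$ are roots of unity.

 Modulo a prime above $r$ the polynomial $t(P_V)$ is congruent to $(z-1)^d$. Therefore the order of $z_i$ is a power of $r$. A root of unity of order $r^k$ with $k \geq 2$ has degree at least $r>d$ over $\QQ(\zeta_r)$, so in fact $z_i^r=1$.

 We now have two sums of $d$ terms
\[
 z_1+\dots+z_d=t(\mu_1)+\dots+t(\mu_d)
\]
 in which every term is an $r$-th root of unity. In a linear relation over $\ZZ$ between the $r$-th roots of unity all coefficients are equal. In our case their sum is zero, so they all vanish. Thus the two sums have the same terms, and $t(P_V)=\prod_i \bigl(z-t(\mu_i)\bigr)$.

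 It remains to observe that an element of $\ZZ[X^{\prime}]$ which is annihilated by all these $t$ is zero. Indeed, for large $r$ its support embeds in $X^{\prime}/rX^{\prime}$, and the characters of this finite group separate the elements of its group ring.
\end{proof}

\begin{prop}\label{prop:torus}
 There is a homomorphism of lattices $u \colon X \rightarrow X^{\prime}$ such that $f=u \circ \ch$.
\end{prop}

\begin{proof}
 We first show that $f$ factors through the subring $B=\ch R(G)$ of $\ZZ[X]$. Let $x \in R(G)$ with $\ch(x)=0$. The unipotent radical acts trivially on irreducible representations, so Proposition~\ref{prop:standard}~i) shows that the restriction of $x$ to $G^{\circ}$ is zero. Inducing back to $G$ we find that $[A] \cdot x=0$, where $A$ is the regular representation of $G/G^{\circ}$. Since $f[A] \neq 0$ and $\ZZ[X^{\prime}]$ is a domain, it follows that $f(x)=0$.

 Every $\lambda \in X$ is a weight of some representation $V$ of $G$. If $d=\dim V$, then $e^{\lambda}$ is a root of the monic polynomial $\sum_i (-1)^i \ch(\bigwedge^i V) z^{d-i}$. Thus $\ZZ[X]$ is integral over $B$. We can therefore extend $B \rightarrow \ZZ[X^{\prime}]$ to a ring homomorphism from $\ZZ[X]$ to an algebraic closure of the fraction field of $\ZZ[X^{\prime}]$. The image of $e^{\lambda}$ is a root of $P_V$. By Lemma~\ref{lemma:exterior} it is a monomial $e^{u(\lambda)}$, and this defines the desired homomorphism $u$.
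\end{proof}

\section{Reconstructing the root datum}\label{section:roots}

 In this section we prove Theorem~\ref{thm:reconstruction}. We start with the properties of the group $G^{\sharp}$ from Definition~\ref{dfn:sharp}.

\subsection{The exceptional isogeny}\label{section:sharp}

 The following lemma is standard.

\begin{lemma}\label{lemma:divisible}
 Every connected reductive group is a direct product $G_0 \times \prod_i \SO_{2n_i+1}$, where no coroot of $G_0$ is divisible by two in the cocharacter lattice.
\end{lemma}

\begin{proof}
 Suppose that $\alpha^{\vee} \in 2X^{\vee}$. Then $\langle \beta,\alpha^{\vee} \rangle$ is even for all roots $\beta$. By the classification of root systems, $\alpha$ is a short root in an irreducible component of type $B_n$ with $n \geq 1$. Let $\pm\varepsilon_1,\dots,\pm\varepsilon_n$ be the short roots of this component. They are conjugate under $W$, so the elements $\varepsilon_i^{\vee}/2$ lie in $X^{\vee}$, and $\langle \varepsilon_i,\varepsilon_j^{\vee}/2 \rangle=\delta_{ij}$. It follows that
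\[
 X=\ZZ\varepsilon_1 \oplus \dots \oplus \ZZ\varepsilon_n \oplus X_1 ,
\]
 where $X_1$ is the common kernel of the $\varepsilon_i^{\vee}$. The roots of the other components lie in $X_1$, and their coroots vanish on the $\varepsilon_i$. Thus the root datum of $\SO_{2n+1}$ splits off, and we conclude by induction on the rank.
\end{proof}

 For $p=2$ we have $G^{\sharp}=G_0 \times \prod_i \Sp_{2n_i}$ in this notation.

\begin{prop}\label{prop:sharp}
 Let $G$ be a connected reductive group.
\begin{enumerate}
 \item[i)] There is an isogeny $G \rightarrow G^{\sharp}$ which is bijective on $K$-points, which identifies the maximal tori and the Weyl groups, and which induces an isomorphism $R^{+}(G^{\sharp}) \cong R^{+}(G)$.
 \item[ii)] For every root $\alpha$ of $G^{\sharp}$ there is a weight $\mu$ such that $\langle \mu,\alpha^{\vee} \rangle \neq 0$ in $K$.
\end{enumerate}
\end{prop}

\begin{proof}
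 If $p \neq 2$ we take the identity in i) and $\mu=\alpha$ in ii). Let $p=2$. The bilinear form attached to the quadratic form $x_0^2+x_1y_1+\dots+x_ny_n$ is alternating, with a radical of dimension one. The action on the quotient by this radical is the classical isogeny $\SO_{2n+1} \rightarrow \Sp_{2n}$. It is bijective on $K$-points, and it identifies the diagonal tori, the Weyl groups, and the dominant weights. Thus it pulls back the irreducible representation of highest weight $\lambda$ to the irreducible representation of highest weight $\lambda$. This proves i). Part ii) holds because no coroot of $G_0$ or of $\Sp_{2n}$ is divisible by two.
\end{proof}

\subsection{Weights near an extremal weight}

 Let $G$ be an algebraic group with maximal torus $T$ and character lattice $X$. Dividing by the unipotent radical changes neither $X$ nor the irreducible representations, so we can assume that $G^{\circ}$ is reductive. By Proposition~\ref{prop:sharp} we can regard the irreducible representations of $G^{\circ}$ as representations of $G^{\sharp}$. In this subsection, roots and coroots are always those of $G^{\sharp}$.

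 Let $\widetilde{W}$ be the image in $\GL(X)$ of the normalizer $N_G(T)$. It is a finite group containing $W$, and $G=G^{\circ} N_G(T)$. By Clifford's theorem, the restriction to $G^{\circ}$ of an irreducible representation of $G$ is a direct sum of conjugates of some $L(\lambda)$, and all the conjugates occur. Its set of weights is therefore $\widetilde{W} \cdot \wt L(\lambda)$. Every $L(\lambda)$ arises in this way, by Frobenius reciprocity.

 Fix a $\widetilde{W}$-invariant Euclidean norm on $X \otimes \RR$.

\begin{dfn}\label{dfn:visible}
 Let $\lambda, \beta \in X$. We say that $\beta$ is \emph{visible at $\lambda$} if $G$ has an irreducible representation $M$ such that $\lambda$ is a weight of maximal norm of $M$, and $\lambda-\beta$ is a weight of $M$.
\end{dfn}

\begin{lemma}\label{lemma:visible}
 Let $x \in X$ have trivial stabilizer in $\widetilde{W}$, and choose the positive roots so that $x$ is dominant. Let $\mu,\beta \in X$. For all sufficiently large $n$, the weight $\lambda=nx+\mu$ is dominant, and $\beta$ is visible at $\lambda$ if and only if $\lambda-\beta$ is a weight of $L(\lambda)$.
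\end{lemma}

\begin{proof}
 The first claim holds because $x$ is regular. By Proposition~\ref{prop:standard}~i) and strict convexity of the norm, the weights of maximal norm in $L(\nu)$ are the elements of $W\nu$. Thus a dominant weight $\lambda$ is a weight of maximal norm of an irreducible representation $M$ of $G$ if and only if $L(\lambda)$ occurs in the restriction of $M$ to $G^{\circ}$. This shows that $\beta$ is visible at $\lambda$ if and only if $\lambda-\beta \in \widetilde{W} \cdot \wt L(\lambda)$.

 The set $\wt L(\lambda)$ is stable under $W$. It remains to show that $\lambda-\beta$ does not lie in $\sigma \Conv(W\lambda)$ if $\sigma \in \widetilde{W} \setminus W$ and $n$ is large. The point $x$ has the same norm as the points of $\sigma W x$, and it is not one of them because its stabilizer is trivial. Hence it has a positive distance $\delta$ from $\sigma\Conv(Wx)$. The distance between $\lambda-\beta$ and $\sigma\Conv(W\lambda)$ is then at least $n\delta-2\lVert \mu \rVert-\lVert \beta \rVert$, which is positive for large $n$.
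\end{proof}

\begin{prop}\label{prop:roots}
 Let $G$ and $H$ be algebraic groups over $K$ and $K^{\prime}$, and let $X$ and $X^{\prime}$ be the character lattices of maximal tori. Let $u \colon X \rightarrow X^{\prime}$ be an isomorphism which maps the set of characters of irreducible representations of $G$ onto the corresponding set for $H$. Then $u$ is an isomorphism between the root data of $G^{\sharp}$ and $H^{\sharp}$. If there is at least one root, then $K$ and $K^{\prime}$ have the same characteristic.
\end{prop}

\begin{proof}
 We use $u$ to identify $X^{\prime}$ with $X$. The groups $\widetilde{W}$ for $G$ and for $H$ both preserve the set of weights of each irreducible representation. Finitely many of these sets together span $X$, so the two groups generate a finite subgroup of $\GL(X)$. Choose a Euclidean norm which is invariant under this subgroup, and an element $x \in X$ with trivial stabilizer in it. For both groups we choose the positive roots so that $x$ is dominant. By assumption, $G$ and $H$ give rise to the same notion of visibility.

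 Let $D$ be the set of those $\beta \in X$ for which there exists a $\mu \in X$ such that $\beta$ is visible at $nx+\mu$ for infinitely many $n>0$. By Lemma~\ref{lemma:visible}, every element of $D$ is a sum of simple roots of $G^{\sharp}$. Conversely, let $\alpha$ be a simple root of $G^{\sharp}$, and choose $\mu$ as in Proposition~\ref{prop:sharp}~ii). Then $\langle nx+\mu,\alpha^{\vee} \rangle$ is nonzero in $K$ for infinitely many $n$. From Proposition~\ref{prop:standard}~ii) and Lemma~\ref{lemma:visible} it follows that $\alpha \in D$.

 Thus the simple roots of $G^{\sharp}$ are the indecomposable elements of the monoid generated by $D$. The same is true for $H^{\sharp}$, so the two groups have the same simple roots. They have the same simple coroots as well, since invariance of the norm implies that $\langle -,\alpha^{\vee} \rangle=2(-,\alpha)/(\alpha,\alpha)$. The simple roots and coroots determine the root datum, so this proves the first claim.

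 Now let $\alpha$ be a simple root, and suppose that the characteristics $p$ of $K$ and $p^{\prime}$ of $K^{\prime}$ are different. After interchanging $G$ and $H$ if necessary, we have $p>0$ and $p^{\prime} \neq 2$. Let $\lambda=nx+p\alpha$, where $n$ is large and divisible by $p$, and also by $p^{\prime}$ if $p^{\prime}>0$. The positive integer
\[
 \langle \lambda,\alpha^{\vee} \rangle=n\langle x,\alpha^{\vee} \rangle+2p
\]
 is zero in $K$ and nonzero in $K^{\prime}$. By Proposition~\ref{prop:standard}~ii) and Lemma~\ref{lemma:visible}, the root $\alpha$ is visible at $\lambda$ for $H$ but not for $G$, a contradiction.
\end{proof}

\subsection{Proof of the reconstruction theorem}

\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
 Let $X$ and $X^{\prime}$ be the character lattices of maximal tori of $G$ and $H$. By Corollary~\ref{cor:dimension}, both $\varphi$ and its inverse preserve dimensions. Proposition~\ref{prop:torus} therefore gives homomorphisms $u \colon X \rightarrow X^{\prime}$ and $u^{\prime} \colon X^{\prime} \rightarrow X$ with
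\[
 \ch \circ \varphi=u \circ \ch \quad\mbox{and}\quad \ch \circ \varphi^{-1}=u^{\prime} \circ \ch .
\]
 The endomorphism $u^{\prime}u$ fixes the character of a faithful representation of $G$. The weights of this representation generate $X$, so $u^{\prime}u$ is surjective, hence bijective. The same holds for $uu^{\prime}$. Thus $u$ is an isomorphism, and i) follows from Proposition~\ref{prop:roots}.

 In the situation of ii), the isomorphism theorem gives an isomorphism $H^{\sharp} \rightarrow G^{\sharp}$ which induces $u$. It induces $\varphi$ because the character map of $H$ is injective, and it is unique up to inner automorphisms by Lemma~\ref{lemma:inner}. The last assertion follows from ii) and Proposition~\ref{prop:sharp}~i).
\end{proof}

\section{Irreducible homomorphisms}\label{section:recognition}

 In this section we prove Theorem~\ref{thm:recognition}. We fix a connected reductive group $G$, an abstract group $\Gamma$, and an irreducible homomorphism $\varphi \colon R^{+}(G) \rightarrow R^{+}(\Gamma)$. For $\lambda \in X^{+}$ we let $M(\lambda)$ be an irreducible representation of $\Gamma$ with class $\varphi[L(\lambda)]$.

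\subsection{The monodromy group}

 Following \cite[\S3]{KLV}, we first enlarge $\Gamma$ by a central factor, and then pass to the Tannakian group of the representations at hand. Let $Z$ be the maximal central torus of $G$, and let $\widetilde{\Gamma}=\Gamma \times Z(K)$. We write $\widetilde{M}(\lambda)$ for the representation $M(\lambda)$, with $Z(K)$ acting through the character $\lambda\vert_Z$. The torus $Z$ acts on all composition factors of $L(\lambda) \otimes L(\mu)$ through $\lambda+\mu$. Therefore the assignment $[L(\lambda)] \mapsto [\widetilde{M}(\lambda)]$ defines an irreducible homomorphism
\[
 \widetilde{\varphi} \colon R^{+}(G) \rightarrow R^{+}(\widetilde{\Gamma}) .
\]
 It preserves dimensions by Corollary~\ref{cor:dimension}.

 Let $E=\bigoplus_{\lambda \in \Lambda} \widetilde{M}(\lambda)$, and let $H$ be the Zariski closure of the image of $\widetilde{\Gamma}$ in $\GL(E)$. Restriction from $H$ to $\widetilde{\Gamma}$ is fully faithful, and it does not change the set of subrepresentations. We can thus regard $R^{+}(H)$ as a subsemiring of $R^{+}(\widetilde{\Gamma})$. Since $E$ is faithful and semisimple, $H^{\circ}$ is reductive.

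\begin{lemma}\label{lemma:surjective}
 The image of $\widetilde{\varphi}$ is $R^{+}(H)$.
\end{lemma}

\begin{proof}
 By Lemma~\ref{lemma:generators}, each $\widetilde{M}(\lambda)$ is a composition factor of a tensor power of $E$, so it is a representation of $H$. Conversely, each irreducible representation of $H \subseteq \GL(E)$ is a composition factor of $E^{\otimes a} \otimes (\det E)^{-b}$ for some $a,b \geq 0$. As $\widetilde{\varphi}$ is irreducible, its image is closed under taking composition factors. It therefore suffices to show that the image contains $[\det E]^{-1}$. The representation $\det E$ is a quotient of a tensor power of $E$, so its class is $\widetilde{\varphi}[L]$ for some irreducible $L$. Then $L$ has dimension one, and $\widetilde{\varphi}[L^{\ast}]=[\det E]^{-1}$.
\end{proof}

 Let $T^{\prime}$ be a maximal torus of $H$, with character lattice $X^{\prime}$. By Proposition~\ref{prop:torus} there is a homomorphism $u \colon X \rightarrow X^{\prime}$ such that
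\[
 \ch \widetilde{M}(\lambda)=u\bigl(\ch L(\lambda)\bigr)
\]
 for all $\lambda \in X^{+}$.

\subsection{Injectivity}

 In \cite{KLV}, injectivity of $\widetilde{\varphi}$ is deduced from the fact that, for irreducible $L$ and $L^{\prime}$, the product $L^{\ast} \otimes L^{\prime}$ has a trivial composition factor only if $L \cong L^{\prime}$. This fails in positive characteristic. We use the behavior of the dimensions of the $L(\lambda)$ instead.

\begin{prop}\label{prop:injective}
 The homomorphism $u$ is an isomorphism, and $\widetilde{\varphi}$ is an isomorphism $R^{+}(G) \cong R^{+}(H)$.
\end{prop}

\begin{proof}
 The weights of the faithful representation $E$ generate $X^{\prime}$, so $u$ is surjective. If $u$ is injective, then so is $\widetilde{\varphi}$, because the character map of $G$ is injective. By Lemma~\ref{lemma:surjective} it therefore suffices to show that every $\nu \in \ker(u)$ is zero.

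 Choose an injective homomorphism $\xi \colon X^{\prime} \rightarrow \RR$, and call a root of $H^{\circ}$ positive if $\xi$ is positive on it. We are free to compose $u$ with an element of $W$, so we can assume that $\xi u$ is nonnegative on the positive roots of $G$. Then $u(\lambda)$ is the weight of $\widetilde{M}(\lambda)$ on which $\xi$ is largest.

 Let $h$ be the index of $H^{\circ}$ in $H$. The restriction of $\widetilde{M}(\lambda)$ to $H^{\circ}$ is a direct sum of at most $h$ irreducible representations. They are conjugate to each other, and one of them is the representation $L^{\prime}(u\lambda)$ of highest weight $u(\lambda)$. Since $\widetilde{\varphi}$ preserves dimensions we find that
\[
 \dim L(\lambda) / \dim L^{\prime}(u\lambda) \in \{1,\dots,h\}
\]
 for all $\lambda \in X^{+}$. Fix a regular dominant weight $\mu$ of $G$. Since $u(\nu)=0$, we obtain the following statement for every $N>0$.
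\begin{enumerate}
 \item[($\ast$)] As $k$ runs through the integers for which $N\mu+k\nu$ is dominant, the dimension of $L(N\mu+k\nu)$ takes at most $h$ values, and it is bounded by $h \dim L(N\mu)$.
\end{enumerate}
 We claim that this forces $\langle \nu,\alpha^{\vee} \rangle=0$ for all roots $\alpha$ of $G$.

 First let $p=0$. By Weyl's formula, $\dim L(N\mu+k\nu)$ is a polynomial in $k$. Its degree is the number of positive roots $\alpha$ with $\langle \nu,\alpha^{\vee} \rangle \neq 0$. The number of integers $k$ allowed in ($\ast$) becomes arbitrarily large as $N$ grows, so this degree must be zero.

 Now let $p>0$, and suppose that the claim is false. Replacing $\nu$ by $-\nu$ if necessary, there is a simple root $\alpha$ with $a=\langle \nu,\alpha^{\vee} \rangle>0$. Let $q>a$ be a power of $p$, let $r \geq 1$, and set $k=1+q+\dots+q^{r-1}$. Choose a power $N$ of $p$ such that $N>ka$ and $N\mu+k\nu$ is dominant. Then
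\[
 m=\langle N\mu+k\nu,\alpha^{\vee} \rangle=N\langle \mu,\alpha^{\vee} \rangle+ka
\]
 has at least $r$ nonzero digits in base $p$. By Lucas' theorem, at least $2^r$ of the binomial coefficients $\binom{m}{j}$ are nonzero in $K$. Using ($\ast$) and parts ii) and iii) of Proposition~\ref{prop:standard} we get
\[
 2^r \leq \dim L(N\mu+k\nu) \leq h \dim L(N\mu)=h \dim L(\mu) .
\]
 This is absurd for large $r$, which proves the claim.

 Thus $\nu$ is a character of $G$, and $T^{\prime}$ acts on the one dimensional representation $\widetilde{M}(\nu)$ through $u(\nu)=0$. The image of $Z$ in $\GL(E)$ is a central torus of $H$, so it is contained in $T^{\prime}$. Since $Z(K)$ acts on $\widetilde{M}(\nu)$ through $\nu$, it follows that $\nu$ is trivial on $Z$. From $G=Z \cdot G^{\der}$ we conclude that $\nu=0$.
\end{proof}

\subsection{Proof of the recognition theorem}

 A finite $p$-group has no nontrivial irreducible representation over $K$, so the fusion rules of a group do not by themselves show that it is connected. We will use the fact that $H$ acts faithfully on a semisimple representation.

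\begin{prop}\label{prop:connected}
 The group $H$ is connected. There is a homomorphism $\iota \colon H \rightarrow G^{\sharp}$, bijective on $K$-points, such that $\iota^{\ast} L(\lambda) \cong \widetilde{M}(\lambda)$ for all $\lambda \in X^{+}$.
\end{prop}

\begin{proof}
 By Propositions~\ref{prop:injective} and \ref{prop:roots}, $u$ is an isomorphism between the root data of $G^{\sharp}$ and $H^{\sharp}$. Let $\iota$ be the composite of the isogeny $H^{\circ} \rightarrow H^{\sharp}$ with an isomorphism $H^{\sharp} \rightarrow G^{\sharp}$ which induces $u$. It is bijective on $K$-points. The representation $\iota^{\ast}L(\lambda)$ of $H^{\circ}$ is irreducible, and it has the same character as $\widetilde{M}(\lambda)$. Hence it is isomorphic to the restriction of $\widetilde{M}(\lambda)$ to $H^{\circ}$. This shows that restriction gives a bijection between the isomorphism classes of irreducible representations of $H$ and those of $H^{\circ}$.

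 In particular, conjugation by an element of $H$ acts trivially on $R(H^{\circ})$. By Lemma~\ref{lemma:inner} we have $H=H^{\circ} C$, where $C$ is the centralizer of $H^{\circ}$ in $H$, with its reduced structure. By Schur's lemma $C$ acts by scalars on each summand $\widetilde{M}(\lambda)$ of $E$, so it is a closed subgroup of a torus. Its quotient $H/H^{\circ}$ is therefore an abelian group whose order is invertible in $K$. A nontrivial character of this group would be a nontrivial irreducible representation of $H$ with trivial restriction to $H^{\circ}$. We have just seen that there is none, so $H=H^{\circ}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
 By Propositions~\ref{prop:connected} and \ref{prop:sharp}, the composite
\[
 \Gamma \longrightarrow H(K) \stackrel{\iota}{\longrightarrow} G^{\sharp}(K) \cong G(K)
\]
 induces $\varphi$. This proves existence.

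 Let $\rho$ be any homomorphism which induces $\varphi$, and define $\widetilde{\rho} \colon \widetilde{\Gamma} \rightarrow G(K)$ by $\widetilde{\rho}(\gamma,z)=\rho(\gamma)z$. Then $\widetilde{\rho}^{\ast} L(\lambda) \cong \widetilde{M}(\lambda)$ for all $\lambda$, hence $\widetilde{\rho}^{\ast} V_{\Lambda} \cong E$. The Zariski closure of the image of $\widetilde{\rho}$ therefore maps onto $H$. As $\dim H=\dim G$ by Proposition~\ref{prop:connected}, the image of $\widetilde{\rho}$ is dense in $G$. The closure $G_1$ of $\rho(\Gamma)$ thus satisfies $G_1 Z=G$, and by taking commutators we find that $G^{\der} \subseteq G_1$.

 Finally, let $\rho_1$ and $\rho_2$ both induce $\varphi$. For $\lambda \in \Lambda$ choose an isomorphism $g_{\lambda} \colon \widetilde{\rho}_1^{\ast} L(\lambda) \rightarrow \widetilde{\rho}_2^{\ast} L(\lambda)$, and let $g \in \GL(V_{\Lambda})$ be their direct sum. By density, $g$ normalizes the image $\overline{G}$ of $G$ in $\GL(V_{\Lambda})$. The resulting automorphism of the connected reductive group $\overline{G}$ fixes the classes $[L(\lambda)]$ with $\lambda \in \Lambda$. By Lemma~\ref{lemma:generators} these generate $R(\overline{G})=R(G)$, so the automorphism is inner by Lemma~\ref{lemma:inner}. Since $G(K) \rightarrow \overline{G}(K)$ is bijective, $\rho_1$ and $\rho_2$ are conjugate.
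\end{proof}

\section{Finite families of representations}\label{section:finite}

 In this section we deduce Theorem~\ref{thm:finite} from Theorem~\ref{thm:recognition}, by taking the ultraproduct of a sequence of putative counterexamples. The idea of studying large finite linear groups through a Zariski dense limit is due to Larsen and Pink \cite{LARSEN_PINK}, and it was put in model theoretic form by Hrushovski and Wagner \cite{HRUSHOVSKI_WAGNER}. We will not need their results. From now on $G$ is the split reductive group over $\ZZ$ with the given based root datum.

\subsection{Saturated sets of weights}

\begin{dfn}
 A finite subset $S \subseteq X^{+}$ is called \emph{saturated} if it contains $\Lambda$ and it can be enumerated so that each $\lambda \in S \setminus \Lambda$ is the sum of two earlier elements and is preceded by all dominant weights $\nu<\lambda$.
\end{dfn}

\begin{lemma}\label{lemma:saturated}
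 Every finite subset of $X^{+}$ is contained in a saturated set. Let $M$ be an $S$-family for $\Gamma$ over $K$, where $S$ is saturated, and let $\rho \colon \Gamma \rightarrow G(K)$ be a homomorphism. If $M(\lambda) \cong \rho^{\ast} L(\lambda)$ for all $\lambda \in \Lambda$, then the same is true for all $\lambda \in S$.
\end{lemma}

\begin{proof}
 The union of two saturated sets is saturated: enumerate the first set, followed by the remaining elements of the second. For the first claim it therefore suffices to consider a single weight $\lambda$. We use lexicographic induction on the pair consisting of the height $\sum_{\alpha>0} \langle \lambda,\alpha^{\vee} \rangle$ and the least number of elements of $\Lambda$ with sum $\lambda$. The set $\Lambda$ is itself saturated. If $\lambda \notin \Lambda$, then $\lambda=\lambda^{\prime}+\lambda^{\prime\prime}$, where $\lambda^{\prime\prime} \in \Lambda$ and $\lambda^{\prime}$ is smaller in this order. The finitely many dominant weights $\nu<\lambda$ have smaller height. We can thus choose a saturated set containing $\lambda^{\prime}$ and all these $\nu$, and append $\lambda$ to it.

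 The second claim follows by induction along the enumeration of $S$. If $\lambda$ is not in $\Lambda$, it is a sum $\lambda^{\prime}+\lambda^{\prime\prime}$ of earlier elements, and
\[
 [M(\lambda)]=[M(\lambda^{\prime})] \cdot [M(\lambda^{\prime\prime})]-\sum_{\nu<\lambda} c_{\lambda^{\prime}\lambda^{\prime\prime}}^{\nu}(K) \, [M(\nu)]=[\rho^{\ast}L(\lambda)] .
\]
 Since $M(\lambda)$ is irreducible, this equality of classes gives an isomorphism.
\end{proof}

\subsection{Ultraproducts of families}

 By Lemma~\ref{lemma:saturated} there are saturated sets $S_1 \subseteq S_2 \subseteq \dots$ with union $X^{+}$. Suppose that for each $i \geq 1$ we are given an algebraically closed field $K_i$, a group $\Gamma_i$, and an $S_i$-family $M_i$ for $\Gamma_i$ over $K_i$.

 Fix a nonprincipal ultrafilter on the set of indices. We say that a statement holds for \emph{most} $i$ if the set where it holds belongs to the ultrafilter. The ultraproduct $K$ of the $K_i$ is an algebraically closed field. Since $G$ is affine and of finite type over $\ZZ$, the group $G(K)$ is the ultraproduct of the groups $G(K_i)$. Let $\Gamma=\prod_i \Gamma_i$.

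\begin{lemma}\label{lemma:limit_of_simples}
 For each $\lambda \in X^{+}$, the representation $L_K(\lambda)$ of $G(K)$ is the ultraproduct of the $L_{K_i}(\lambda)$. For fixed $\lambda$ and $\mu$ and for most $i$, we have $c_{\lambda\mu}^{\nu}(K)=c_{\lambda\mu}^{\nu}(K_i)$ for all $\nu$.
\end{lemma}

\begin{proof}
 The kernel of an integer matrix over $K$ is the ultraproduct of its kernels over the $K_i$. Applying this to the bilinear form of Proposition~\ref{prop:standard}~iv) we get the first claim. Applying it to each weight space we find that $\ch L_K(\lambda)=\ch L_{K_i}(\lambda)$ for most $i$. The second claim follows because the $c_{\lambda\mu}^{\nu}$ are determined by finitely many characters, namely those of $L(\lambda)$, of $L(\mu)$, and of the $L(\nu)$ with $\nu \leq \lambda+\mu$.
\end{proof}

 Each $\lambda \in X^{+}$ lies in $S_i$ for most $i$, so we can form the ultraproduct $M(\lambda)$ of the $M_i(\lambda)$. It is a vector space over $K$ with a linear action of $\Gamma$.

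\begin{prop}\label{prop:limit_family}
 The representations $M(\lambda)$ are finite dimensional and irreducible, and the assignment $[L_K(\lambda)] \mapsto [M(\lambda)]$ defines an irreducible homomorphism $\varphi \colon R^{+}(G_K) \rightarrow R^{+}(\Gamma)$.
\end{prop}

\begin{proof}
 Let $b$ be the rank of $\Delta(\lambda)$, let $d=b+1$, and choose $n$ such that $d^n/(n+1)^{d^2}>b^n$. For large $i$, the set $S_i$ contains all dominant weights $\nu \leq k\lambda$ for $1 \leq k \leq n$. The defining relations of an $S_i$-family then show that
\[
 \len\bigl(M_i(\lambda)^{\otimes n}\bigr)=\len\bigl(L_{K_i}(\lambda)^{\otimes n}\bigr) \leq b^n .
\]
 By Lemma~\ref{lemma:growth} we have $\dim M_i(\lambda) \leq b$ for these $i$. Thus $M(\lambda)$ has finite dimension $m$, and $\dim M_i(\lambda)=m$ for most $i$.

 By Burnside's theorem, for most $i$ there are $m^2$ elements of $\Gamma_i$ whose actions span the space of all endomorphisms of $M_i(\lambda)$. They define $m^2$ elements of $\Gamma$ whose actions span the endomorphisms of $M(\lambda)$. This shows that $M(\lambda)$ is irreducible.

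 Let $L_K(\nu_1),\dots,L_K(\nu_r)$ be the composition factors of $L_K(\lambda) \otimes L_K(\mu)$. By Lemma~\ref{lemma:limit_of_simples}, for most $i$ the representation $M_i(\lambda) \otimes M_i(\mu)$ has a composition series with factors $M_i(\nu_1),\dots,M_i(\nu_r)$, in some order. One of the finitely many possible orders occurs for most $i$. The ultraproduct of these filtrations is a filtration of $M(\lambda) \otimes M(\mu)$ with factors $M(\nu_1),\dots,M(\nu_r)$. Thus $\varphi$ is multiplicative. It is unital because $M(0) \otimes M(0) \cong M(0)$ forces $M(0)$ to be trivial.
\end{proof}

\subsection{Proof of the finite recognition theorem}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
 Each $S_i$ contains $\Lambda$, so it generates $X^{+}$. Suppose that none of the $S_i$ has the desired property. Then we can choose $K_i$, $\Gamma_i$ and $M_i$ as above such that, for every $i$, either the existence or the uniqueness statement fails. We will show that both hold for most $i$.

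 By Proposition~\ref{prop:limit_family} and Theorem~\ref{thm:recognition} there are a homomorphism $\rho \colon \Gamma \rightarrow G(K)$ and isomorphisms $M(\lambda) \cong \rho^{\ast} L_K(\lambda)$. For $\lambda \in \Lambda$ we write these as ultraproducts of linear maps $M_i(\lambda) \rightarrow L_{K_i}(\lambda)$. For most $i$ all these maps are invertible. We use them to transport the action of $\Gamma_i$, and obtain homomorphisms
\[
 \sigma_i \colon \Gamma_i \rightarrow \prod_{\lambda \in \Lambda} \GL\bigl(L_{K_i}(\lambda)\bigr) .
\]
 By Lemma~\ref{lemma:generators} we can regard $G(K_i)$ as a subgroup of the target.

 We claim that $\sigma_i(\Gamma_i) \subseteq G(K_i)$ for most $i$. Otherwise we could choose $\gamma=(\gamma_i) \in \Gamma$ such that $\sigma_i(\gamma_i) \notin G(K_i)$ for most $i$. But $\rho(\gamma)$ is represented by a sequence of elements $g_i \in G(K_i)$, and by construction $\sigma_i(\gamma_i)=g_i$ for most $i$. This proves the claim. Thus, for most $i$, we have a homomorphism $\sigma_i \colon \Gamma_i \rightarrow G(K_i)$ with $\sigma_i^{\ast} L_{K_i}(\lambda) \cong M_i(\lambda)$ for all $\lambda \in \Lambda$. By Lemma~\ref{lemma:saturated} this holds for all $\lambda \in S_i$, so existence holds for most $i$.

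 It follows that uniqueness fails for most $i$. For these $i$, choose two homomorphisms $\rho_i,\rho_i^{\prime} \colon \Gamma_i \rightarrow G(K_i)$ which give rise to $M_i$ and are not conjugate. They define two homomorphisms $\Gamma \rightarrow G(K)$, and by Lemma~\ref{lemma:limit_of_simples} both of these induce $\varphi$. By Theorem~\ref{thm:recognition} they are conjugate by an element of $G(K)$, which we represent by a sequence $(g_i)$. This means that for every $(\gamma_i) \in \Gamma$ the equation
\[
 \rho_i^{\prime}(\gamma_i)=g_i \, \rho_i(\gamma_i) \, g_i^{-1}
\]
 holds for most $i$. On the other hand, since $\rho_i$ and $\rho_i^{\prime}$ are not conjugate, we can choose the $\gamma_i$ so that it fails for most $i$. This contradiction completes the proof.
\end{proof}

 As a consequence, the irreducibility hypothesis in Theorem~\ref{thm:recognition} is only needed for finitely many weights, provided that we give up the statement about the Zariski closure.

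\begin{cor}
 Let $S$ be as in Theorem~\ref{thm:finite}, let $K$ be any algebraically closed field, and let $\Gamma$ be any group. Let $\varphi \colon R^{+}(G_K) \rightarrow R^{+}(\Gamma)$ be a homomorphism of semirings such that $\varphi[L(\lambda)]$ is an irreducible class for all $\lambda \in S$. Then $\varphi$ is induced by a homomorphism $\Gamma \rightarrow G(K)$, unique up to conjugation.
\end{cor}

\begin{proof}
 The classes $\varphi[L(\lambda)]$, $\lambda \in S$, define an $S$-family. By Lemma~\ref{lemma:generators} the $[L(\lambda)]$ with $\lambda \in S$ generate $R(G_K)$. Thus a homomorphism $\Gamma \rightarrow G(K)$ induces $\varphi$ if and only if it gives rise to this family.
\end{proof}

\subsection{Constructing Galois representations}\label{section:galois}

 We use the following consequence of the Chebotarev density theorem and the Brauer--Nesbitt theorem. If two linear Galois representations over $K$ have the same characteristic polynomial at $\Frob_v$ for almost all $v$, then they have the same class in $R(\Gamma_F)$.

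\begin{proof}[Proof of Theorem~\ref{thm:galois}]
 Suppose that $S$ contains $\lambda$, $\mu$, and the highest weights of all composition factors of $L(\lambda) \otimes L(\mu)$. For almost all $v$, the characteristic polynomials of $\Frob_v$ on
\[
 M(\lambda) \otimes M(\mu) \quad\mbox{and}\quad \bigoplus_{\nu} M(\nu)^{\oplus c_{\lambda\mu}^{\nu}(K)}
\]
 are both equal to that of $s_v$ on $L(\lambda) \otimes L(\mu)$. Thus $M$ is an $S$-family. By Theorem~\ref{thm:finite} there is a homomorphism $\rho \colon \Gamma_F \rightarrow G(K)$ with $\rho^{\ast}L(\lambda) \cong M(\lambda)$ for all $\lambda \in S$.

 Let $V=\bigoplus_{\lambda \in S} L(\lambda)$. Since $S$ generates $X^{+}$, the homomorphism $G(K) \rightarrow \GL(V)$ is injective by Lemma~\ref{lemma:generators}. If $K=\overline{\QQ}_{\ell}$, it is therefore given by a closed immersion, and if $K=\overline{\FF}_{\ell}$, both groups are discrete. In either case $G(K)$ carries the subspace topology. As $\rho^{\ast}V$ is continuous and unramified at almost all places, so is $\rho$.

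 For almost all $v$, the elements $\rho(\Frob_v)$ and $s_v$ have the same trace on $L(\lambda)$ for all $\lambda \in S$. By Lemma~\ref{lemma:generators} they have the same trace on every element of $R(G_K) \cong \ZZ[X]^W$. The orbit sums form a basis of both $\ZZ[X]^W$ and $K[X]^W$, and the latter ring separates the $W$-orbits in the maximal torus. It follows that the semisimple part of $\rho(\Frob_v)$ is conjugate to $s_v$.

 If $\rho^{\prime}$ is another Galois representation with this property, then $\rho^{\prime\ast}L(\lambda)$ has the same class as the irreducible representation $M(\lambda)$ for each $\lambda \in S$, so the two are isomorphic. The uniqueness part of Theorem~\ref{thm:finite} shows that $\rho^{\prime}$ is conjugate to $\rho$.
\end{proof}

\end{document}
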